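\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{domain}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\BB}{{\mathfrak B}}
\newcommand{\pomega}{{\mathcal P}(\N)}
\newcommand{\pomegaf}{{\mathcal P}(\N)/[\N]^{<\aleph_0}}

\title[Nowhere Trivial Automorphisms]{A Short Proof that Martin's Axiom
Allows Nowhere Trivial Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A short proof is given of the theorem of Shelah and Stepr\={a}ns that
$\pomegaf$ can have a nowhere trivial automorphism while Martin's Axiom holds
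and the continuum is any prescribed regular uncountable cardinal. The chain
condition is deduced from the fact that finite modifications of a generic
permutation are generic.
\end{abstract}
\maketitle

\section{Introduction}
Veli\v{c}kovi\'c showed in \cite{veli} that Martin's Axiom and OCA together
make every automorphism of $\pomegaf$ trivial, and that OCA cannot simply be
replaced by the failure of the Continuum Hypothesis. The automorphism he
constructed is still trivial on many infinite sets. Shelah and Stepr\={a}ns
then proved in \cite{ss} that Martin's Axiom, with any regular uncountable value
of the continuum, is consistent with the existence of an automorphism which is
trivial on no infinite set. The purpose of this note is to give a simpler proof
of their theorem.

Their plan, which is kept here, is to interleave the usual iteration for
Martin's Axiom with forcings that add permutations, each acting on the old sets
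as its predecessors did, modulo finite. The difficulty is the countable chain
condition at stages of cofinality $\omega_1$. In \cite{ss} it is overcome by
attaching an interval partition to each permutation, putting the conditions of
the whole iteration into a normal form, and amalgamating two such conditions
after a $\Delta$-system argument. No other proof of the theorem is known to the
author. The construction of Kellner and Shelah \cite{ks} at an inaccessible
cardinal also uses permutations with interval partitions. Brian and Dow
\cite{bd} obtain non-trivial automorphisms with large continuum by another
method, but in Cohen models, where Martin's Axiom fails.

The proof below needs no interval partitions, normal forms or $\Delta$-systems.
A condition just lists the images of finitely many sets, and conditions are
ordered by inclusion. Once a generic permutation has been added, the next
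forcing consists of the conditions induced by its finite modifications. Each of
these modifications is itself generic, so predense sets stay predense
(Lemma~\ref{l:predense}). The chain condition then follows from the same fact
about direct limits that is used to force Martin's Axiom.

Several ingredients are borrowed. Besides the plan, the argument for nowhere
triviality is adapted from \cite{ss}, where the $\sigma$-centred forcing for
extending the identity is described as folklore. Enlarging a forcing by means of
generic objects so as to keep its predense sets predense is an idea of Jensen
\cite{jensen}. The passage from this to complete embeddings of two-step
iterations is familiar from matrix iterations; see \cite{bf,mejia}.
Lemma~\ref{l:limit} and the bookkeeping are due to Solovay and Tennenbaum
\cite{st}. Only textbook facts about forcing, as in \cite{kunen}, are used
without proof.

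\section{Generic permutations and a nowhere trivial automorphism}
Permutations are permutations of $\N$. For two sets of integers, or two
permutations, $\equiv^*$ means that they differ at only finitely many points. A
permutation $\sigma$ is \emph{finitary} if $\sigma\equiv^*\mathrm{id}$; thus
$g\equiv^*F$ if and only if $gF^{-1}$ is finitary. The image of $B$ under $g$ is
written $g[B]$, and $[B]$ is the $\equiv^*$-class of $B$. An automorphism $\Phi$
of $\pomegaf$ is \emph{nowhere trivial} if there are no infinite $A\subseteq\N$
and one-to-one $\psi:A\to\N$ such that $\Phi([B])=[\psi[B]]$ for all
$B\subseteq A$.

Stronger forcing conditions are larger. A set is \emph{predense} if every
condition is compatible with one of its members. A suborder $\TT$ of $\TT'$ is
\emph{complete} if members of $\TT$ compatible in $\TT'$ are compatible in
$\TT$, and every dense subset of $\TT$ is predense in $\TT'$.

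\begin{defin}\label{d:q}
A permutation $g$ \emph{induces} a partial function $p$ from $\pomega$ to
$\pomega$ if $p(B)=g[B]$ for all $B\in\dom(p)$. Given a permutation $F$ and a
family $\BB\subseteq\pomega$ containing all singletons, let
$$\QQ(F,\BB)=\{p : \dom(p)\in[\BB]^{<\aleph_0}\text{ and some permutation }
g\equiv^*F\text{ induces }p\}.$$
A \emph{permutation forcing} is the union of a non-empty $\subseteq$-chain of
sets of this form. Its conditions are ordered by inclusion.
\end{defin}

The set $\QQ(F,\BB)$ is the same in all transitive models of set theory
containing $F$ and $\BB$. It is $\sigma$-centred, because there are only
countably many $g\equiv^*F$ and the conditions induced by any one of them are
closed under finite unions. Note also that any finitely many conditions of a
permutation forcing $\QQ$ lie in a single $\QQ(F,\BB)\subseteq\QQ$.

\begin{lemma}\label{l:generic}
Let $\QQ$ be a permutation forcing in a model $M$ and let $H\subseteq\QQ$ be
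generic over $M$. Then there is a unique permutation $F_H\in M[H]$ inducing all
members of $H$. Moreover:
\begin{enumerate}
\item\label{i:every} every $p\in\QQ$ is induced by some permutation
$g\equiv^*F_H$;
\item\label{i:meets} if $D\in M$ is a predense subset of $\QQ$, then every
permutation $g\equiv^*F_H$ induces some member of $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $p\in\QQ(F,\BB)\subseteq\QQ$ is induced by $g\equiv^*F$, then $g$ can be used
to extend $p$ to $\{n\}$ and $\{g^{-1}(n)\}$. So, for each $n$, the conditions
with $\{n\}$ in both domain and range are dense. Let $F_H(n)=m$ if
$p(\{n\})=\{m\}$ for some $p\in H$. Any two members of $H$ are induced by a
common permutation. It follows that $F_H$ is a permutation and that, for
$p\in H$ and $B\in\dom(p)$, an integer $n$ belongs to $B$ if and only if
$F_H(n)\in p(B)$. Hence $F_H$ induces every member of $H$. Uniqueness is clear.

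Each finitary $\sigma$ gives an automorphism of $\QQ$, belonging to $M$, defined
by $(\sigma p)(B)=\sigma[p(B)]$. If $g$ induces $p$, then $\sigma g$ induces
$\sigma p$.

To prove (\ref{i:every}), fix $p$. Given any $q\in\QQ$, choose
$\QQ(F,\BB)\subseteq\QQ$ containing $p$ and $q$, and permutations
$g,h\equiv^*F$ inducing $p$ and $q$ respectively. Then $\sigma=hg^{-1}$ is
finitary and $h$ induces both $\sigma p$ and $q$, so $\sigma p\cup q\in\QQ$.
Thus $\{\sigma p:\sigma\text{ is finitary}\}$ is predense, and some $\sigma p$
belongs to $H$. For this $\sigma$, the permutation $\sigma^{-1}F_H$ induces $p$.

To prove (\ref{i:meets}), write $g=\sigma F_H$ with $\sigma$ finitary. The set
$\sigma^{-1}D$ is predense and belongs to $M$, so it contains some $p\in H$.
Then $\sigma p\in D$ and $g$ induces $\sigma p$.
\end{proof}

Fix a regular uncountable cardinal $\kappa$. A finite support iteration
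$\{\PP_\alpha\}_{\alpha\le\kappa}$ will be defined together with
$\PP_\alpha$-names for permutation forcings $\QQ_\alpha$. Write $V_\alpha$ for
the extension of $V$ by $\PP_\alpha$ and put $\BB_\alpha=\pomega\cap V_\alpha$.
Let
$$\PP_{\alpha+1}=\PP_\alpha*(\QQ_\alpha*\RR_\alpha),$$
where $\RR_\alpha$ is, for the moment, any $\PP_\alpha*\QQ_\alpha$-name for a
ccc partial order. Let $F_0$ be the identity and let
$F_{\alpha+1}=F_{H_\alpha}$, where $H_\alpha\subseteq\QQ_\alpha$ is the generic
filter added at stage $\alpha$. Finally, let
$$\QQ_\alpha=\begin{cases}
\QQ(F_\alpha,\BB_\alpha)&\text{if $\alpha$ is $0$ or a successor,}\\
\bigcup_{\xi<\alpha}\QQ_\xi&\text{if $\alpha$ is a limit.}
\end{cases}$$
Since $\BB_\alpha\subseteq\BB_{\alpha+1}$,
Lemma~\ref{l:generic}(\ref{i:every}) gives $\QQ_\alpha\subseteq\QQ_{\alpha+1}$.
So, by induction, the $\QQ_\alpha$ form an increasing sequence and each is a
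permutation forcing in $V_\alpha$.

\begin{lemma}\label{l:predense}
If $\alpha\le\beta\le\kappa$, then the following hold in $V_\beta$:
\begin{enumerate}
\item\label{i:pre} every dense subset $D$ of $\QQ_\alpha$ which belongs to
$V_\alpha$ is predense in $\QQ_\beta$;
\item\label{i:comp} members of $\QQ_\alpha$ which are compatible in $\QQ_\beta$
are compatible in $\QQ_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clause (\ref{i:pre}) is proved by induction on $\beta$. It is trivial for
$\beta=\alpha$, and it passes to limits because no new conditions appear there.
Suppose that $D$ is predense in $\QQ_\beta$ and let $q\in\QQ_{\beta+1}$. Some
$g\equiv^*F_{\beta+1}$ induces $q$. By Lemma~\ref{l:generic}(\ref{i:meets}),
with $M=V_\beta$, the same $g$ induces some $p\in D$. Hence
$p\cup q\in\QQ_{\beta+1}$.

For (\ref{i:comp}), suppose that $s\in\QQ_\beta$ extends $p,q\in\QQ_\alpha$. The
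set of $r\in\QQ_\alpha$ whose domain includes $\dom(p)\cup\dom(q)$ is dense in
$\QQ_\alpha$ and belongs to $V_\alpha$. By (\ref{i:pre}), one such $r$ is
compatible with $s$. Then $r$ agrees with $s$ on $\dom(p)\cup\dom(q)$, so it
extends both $p$ and $q$.
\end{proof}

The next lemma is the standard reason why finite support iterations preserve the
countable chain condition. Its proof is included for completeness.

\begin{lemma}\label{l:limit}
Let $\delta$ be a limit ordinal and let $\{\TT_\alpha\}_{\alpha\le\delta}$ be
partial orders, each a complete suborder of all later ones, such that
$\bigcup_{\alpha<\lambda}\TT_\alpha$ is dense in $\TT_\lambda$ for every limit
$\lambda\le\delta$. If $\TT_\alpha$ is ccc for all $\alpha<\delta$, then so is
$\TT_\delta$.
\end{lemma}
\begin{proof}
It suffices to find two compatible terms in any sequence $\{t_i\}_{i<\omega_1}$
from $\bigcup_{\alpha<\delta}\TT_\alpha$. If the cofinality of $\delta$ is not
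$\omega_1$, then uncountably many terms lie in one $\TT_\alpha$ with
$\alpha<\delta$, and this is enough. Otherwise, let $\{\delta_i\}_{i<\omega_1}$
be increasing, continuous and cofinal in $\delta$.

For each limit $i$ there is $r_i\in\TT_{\delta_i}$ all of whose extensions in
$\TT_{\delta_i}$ are compatible with $t_i$; for if not, the members of
$\TT_{\delta_i}$ incompatible with $t_i$ would form a dense set which is not
predense in $\TT_\delta$. By extending $r_i$, it may be assumed to lie in
$\TT_{\delta_k}$ for some $k<i$. By Fodor's Lemma, one $k$ works for all $i$ in
an uncountable set $X$. Thin out $X$ so that $t_i\in\TT_{\delta_j}$ whenever
$i<j$ are in $X$. Since $\TT_{\delta_k}$ is ccc, there are $i<j$ in $X$ and
$r\in\TT_{\delta_k}$ extending both $r_i$ and $r_j$. By the choice of $r_i$, the
conditions $r$ and $t_i$ are compatible, so they have a common extension in
$\TT_{\delta_j}$. By the choice of $r_j$, this extension is compatible with
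$t_j$.
\end{proof}

\begin{lemma}\label{l:ccc}
For every $\alpha\le\kappa$ the partial order
$\TT_\alpha=\PP_\alpha*\QQ_\alpha$ is ccc, and hence so is $\PP_\alpha$.
\end{lemma}
\begin{proof}
The members of $\TT_\alpha$ are the pairs $(p,\dot q)$ such that
$p\in\PP_\alpha$, $\dot q$ is a $\PP_\alpha$-name of rank below a fixed large
bound, and $p\Vdash\dot q\in\QQ_\alpha$. Two such pairs are compatible if and
only if some generic filter on $\PP_\alpha$ contains both first coordinates and
interprets the second coordinates as compatible members of $\QQ_\alpha$. For
$\alpha<\beta$, regard $\PP_\alpha$ as a complete suborder of $\PP_\beta$ in the
usual way. Since $\QQ_\alpha\subseteq\QQ_\beta$, this makes $\TT_\alpha$ a
suborder of $\TT_\beta$.

This suborder is complete. Indeed, if $G\subseteq\PP_\beta$ witnesses that two
members of $\TT_\alpha$ are compatible in $\TT_\beta$, then, by
Lemma~\ref{l:predense}(\ref{i:comp}), $G\cap\PP_\alpha$ witnesses that they are
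compatible in $\TT_\alpha$. Next, let $E\subseteq\TT_\alpha$ be dense and let
$(p,\dot q)\in\TT_\beta$. Take a generic $G\subseteq\PP_\beta$ containing $p$.
The set
$$D=\{\dot r^G : (p',\dot r)\in E\text{ for some }p'\in G\cap\PP_\alpha\}$$
belongs to $V_\alpha$ and is dense in $\QQ_\alpha$. By
Lemma~\ref{l:predense}(\ref{i:pre}), $\dot q^G$ is compatible with a member of
$D$. Therefore $(p,\dot q)$ is compatible with a member of $E$.

Now let $\lambda$ be a limit and $(p,\dot q)\in\TT_\lambda$. By the definition
of $\QQ_\lambda$, there are $p'\ge p$, $\alpha<\lambda$ and a $\PP_\alpha$-name
$\dot r$ such that $p'\Vdash\dot q=\dot r\in\QQ_\alpha$. Since supports are
finite, $\alpha$ can be increased so that $p'\in\PP_\alpha$. Then $(p',\dot r)$
belongs to $\TT_\alpha$ and extends $(p,\dot q)$. So
$\bigcup_{\alpha<\lambda}\TT_\alpha$ is dense in $\TT_\lambda$.

The lemma now follows by induction on $\alpha$. The order $\TT_0$ is equivalent
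to $\QQ_0$, which is $\sigma$-centred. The order $\TT_{\alpha+1}$ is equivalent
to $\TT_\alpha*\RR_\alpha*\QQ_{\alpha+1}$, where $\RR_\alpha$ is forced to be
ccc and $\QQ_{\alpha+1}$ is forced to be $\sigma$-centred. At limits,
Lemma~\ref{l:limit} applies.
\end{proof}

\begin{lemma}\label{l:spoil}
Let $M$, $\QQ$ and $H$ be as in Lemma~\ref{l:generic}. If $A\subseteq\N$ is
infinite and $\psi:A\to\N$ is a one-to-one function in $M$, then $M[H]$ contains
an infinite $Z\subseteq A$ such that $F_H[Z]\cap\psi[Z]=\emptyset$.
\end{lemma}
\begin{proof}
Let $k\in\N$ and let $p\in\QQ(F,\BB)\subseteq\QQ$ be induced by $g\equiv^*F$.
Since $\dom(p)$ is finite, there are distinct $i,j\in A$ above $k$ which belong
to exactly the same members of $\dom(p)$. Both $g$ and $g\circ(i\ j)$ induce
$p$, and at least one of them does not send $i$ to $\psi(i)$. Using that one to
extend $p$ to $\{i\}$ yields a condition forcing $F_H(i)\ne\psi(i)$. By
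genericity, $Y=\{i\in A:F_H(i)\neq\psi(i)\}$ is infinite.

In $M[H]$, choose $i_0<i_1<\cdots$ in $Y$ so that $F_H(i_n)\ne\psi(i_m)$ and
$\psi(i_n)\ne F_H(i_m)$ for all $m<n$. As both functions are one-to-one, only
finitely many candidates are excluded at each step. Let $Z=\{i_n:n\in\N\}$.
\end{proof}

\begin{theor}[Shelah and Stepr\={a}ns]\label{t:main}
Let $\kappa$ be a regular uncountable cardinal. In some forcing extension
preserving all cardinals up to and including $\kappa$, Martin's Axiom holds,
$2^{\aleph_0}=\kappa$, and $\pomegaf$ has a nowhere trivial automorphism.
\end{theor}
\begin{proof}
It may be assumed that $\kappa^{<\kappa}=\kappa$, since adding a Cohen subset of
$\kappa$ arranges this and adds no sequences of ordinals of length less than
$\kappa$. Force with $\PP_\kappa$, taking each $\RR_\alpha$ to be an order on an
ordinal less than $\kappa$, chosen as described below. By Lemma~\ref{l:ccc},
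cardinals are preserved and, as $\kappa$ is regular, every bounded subset of
$\kappa$ in $V_\kappa$ belongs to some $V_\alpha$ with $\alpha<\kappa$. By
induction, each $\PP_\alpha$ has a dense subset of size at most $\kappa$ and so
forces $|\QQ_\alpha|\le2^{\aleph_0}\le\kappa$.

For each $\xi<\kappa$ and $\mu<\kappa$ there are therefore, up to equivalence,
at most $\kappa$ many $\PP_\xi$-names for binary relations on $\mu$. By the
usual bookkeeping, let each of them be considered at unboundedly many stages
$\alpha\ge\xi$. Let $\RR_\alpha$ be the relation considered at stage $\alpha$ if
it is a ccc partial order in $V_\alpha[H_\alpha]$, and the trivial order
otherwise. In $V_\kappa$, suppose that a ccc order on some $\mu<\kappa$ is
given, along with a family of fewer than $\kappa$ dense sets. The order is
considered at a stage $\alpha$ so late that the family belongs to $V_\alpha$. It
is ccc in $V_\alpha[H_\alpha]$ because it is ccc in $V_\kappa$, so a filter
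meeting all the given sets is added. Since it is enough to consider orders of
size less than $\kappa$, Martin's Axiom for fewer than $\kappa$ dense sets holds
in $V_\kappa$. This implies $2^{\aleph_0}\ge\kappa$, so $V_\kappa$ satisfies
$2^{\aleph_0}=\kappa$ and Martin's Axiom.

For each successor $\alpha<\kappa$ the permutation $F_\alpha$ belongs to
$V_\alpha$, so $\Phi_\alpha([B])=[F_\alpha[B]]$ defines an automorphism of
$\BB_\alpha/[\N]^{<\aleph_0}$. If $\alpha<\beta$ are successors and
$B\in\BB_\alpha$, then
$$\{(B,F_\alpha[B])\}\in\QQ_\alpha\subseteq\QQ_\beta=\QQ(F_\beta,\BB_\beta),$$
and so $F_\alpha[B]\equiv^*F_\beta[B]$. Thus $\Phi_\beta$ extends $\Phi_\alpha$.
Every set of integers in $V_\kappa$ lies in some $\BB_\alpha$ with
$\alpha<\kappa$, so the union $\Phi$ of the $\Phi_\alpha$ is an automorphism of
$\pomegaf$ in $V_\kappa$.

Finally, let $A\subseteq\N$ be infinite and let $\psi:A\to\N$ be one-to-one.
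Choose $\alpha<\kappa$ with $\psi\in V_\alpha$. By Lemma~\ref{l:spoil}, there is
an infinite $Z\subseteq A$ in $\BB_{\alpha+1}$ such that $F_{\alpha+1}[Z]$ and
$\psi[Z]$ are disjoint. Then $\Phi([Z])=[F_{\alpha+1}[Z]]\ne[\psi[Z]]$. Hence
$\Phi$ is nowhere trivial.
\end{proof}

The construction of $\Phi$ used nothing about the orders $\RR_\alpha$ except
their chain condition, and cardinal arithmetic entered only in obtaining
Martin's Axiom and the value of the continuum. Any other choice of ccc orders
$\RR_\alpha$ therefore also gives a ccc extension with a nowhere trivial
automorphism which, on each family of fewer than $\kappa$ sets, agrees with a
trivial one.

\end{document}
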